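\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\allowdisplaybreaks

\title{Estimation in Poisson Noise:\\ The Error Curve Determines the Input Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional mean estimator of a random variable in Poisson noise is known to determine the distribution of that variable. This paper shows that the estimator itself is not needed: its error, as a function of the scaling factor, is enough. Fix any positive dark current, and consider two non-constant inputs whose tails are lighter than Poisson tails, for instance two bounded or sub-Gaussian inputs. If their minimum mean squared errors (MMSEs) agree along a sequence of scaling factors tending to zero, then they have the same distribution. The same holds for the mutual information. This proves, for such inputs, a Poisson counterpart of the MMSE conjecture of Guo, Wu, Shamai and Verd\'u, with no condition on the cumulants and no ambiguity of shift or reflection. The proof finds the exact growth rate of the Taylor coefficients of the difference of two curves, in terms of the complex zeros of the moment generating functions. Further results cover gamma and other infinitely divisible inputs, a varying dark current, and zero dark current.
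\end{abstract}

\section{Introduction}

The Poisson noise channel maps a non-negative input $X$ to a count $Y=\mathcal P(aX+\lambda)$ according to
\begin{equation}
P_{Y|X}(y|x)=\frac{(ax+\lambda)^y}{y!}\,\eu^{-(ax+\lambda)},\qquad y=0,1,\ldots,
\end{equation}
where $a>0$ is the \emph{scaling factor} and $\lambda\ge0$ is the \emph{dark current}. Its two basic figures of merit are
\begin{equation}
\mmse_X(a,\lambda)=\E\big[(X-\E[X|Y])^2\big],\qquad I_X(a,\lambda)=I(X;Y).
\end{equation}

Dytso and Poor \cite[Thm.~8]{DP} proved that the estimator $y\mapsto\E[X|Y=y]$ determines the distribution of $X$. We are interested in whether this remains true when the estimator is discarded and only its performance is kept. That is, does the curve $a\mapsto\mmse_X(a,\lambda)$, or the curve $a\mapsto I_X(a,\lambda)$, determine $P_X$? Constant inputs have to be excluded, since both curves vanish for all of them. The proof in \cite{DP} rebuilds the posterior distributions from the values of the estimator. It does not apply here, because each point of a curve is a nonlinear average over all outputs.

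It is useful to keep in mind the Gaussian channel $Y_{\mathsf G}=\sqrt{\mathsf{snr}}\,V+N$. There the MMSE is twice the derivative of the mutual information \cite{GSV05}, so the two questions coincide. Guo, Wu, Shamai and Verd\'u \cite{GWSV} conjectured that the Gaussian MMSE curve determines $V$ up to shift and reflection. This is known as the \emph{MMSE conjecture}.

Ledoux \cite{Ledoux} showed that each derivative of the Gaussian curve at zero reveals the square of a new cumulant, and deduced uniqueness among moment-determinate inputs with non-negative cumulants. Mansanarez, Poly and Swan \cite{MPS} resolved the sign ambiguities for symmetric inputs under sign or non-vanishing conditions on the cumulants. Zhang \cite{Zhang} recently related analyticity of the curve at zero to Gaussianity of the input. For the Poisson channel, the links between information and estimation were developed in \cite{GSV08,AW}, but we know of no earlier result that recovers the input from either curve. The same sign ambiguities arise in the Poisson case. Our main theorem does not resolve them one at a time. It shows that the \emph{high-order} coefficients of two different inputs can never all agree.

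\subsection{Notation}
The moment generating function of $X$ is $M(z)=\E[\eu^{zX}]$, and its cumulants are $\kappa_1,\kappa_2,\ldots$. A tilde marks the quantities that belong to a second input $\tX$. An input \emph{has an exponential moment} if $M(c)<\infty$ for some $c>0$. The $n$-th Taylor coefficient of $f$ at zero is $[z^n]f$. We write $f(a)\sim\sum_nf_na^n$ if $f(a)=\sum_{n<N}f_na^n+O(a^N)$ as $a\downarrow0$ for every $N$.

The Hermite polynomials are defined by $\eu^{ht-t^2/2}=\sum_k\He_k(h)t^k/k!$. They satisfy $\He_k'=k\He_{k-1}$. The zeros of $\He_k$ are real, simple, symmetric about the origin, and strictly interlaced by those of $\He_{k-1}$ \cite{Szego}.

\begin{definition}
An input $X\ge0$ is \emph{light-tailed} if $(\E[X^n])^{1/n}=o(n/\log n)$ as $n\to\infty$.
\end{definition}

For a Poisson random variable $(\E[X^n])^{1/n}$ is of exact order $n/\log n$. Bounded inputs, sub-Gaussian inputs, and all inputs with $\E[\exp(X^{1+\delta})]<\infty$ for some $\delta>0$ are light-tailed.

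\subsection{Contributions and Outline}
\begin{enumerate}
\item Section~\ref{sec:prop} expands both curves at $a=0$ and connects the output distribution to the complex zeros of $M$.
\item Section~\ref{sec:dark} treats positive dark current:
\begin{itemize}
\item Theorem~\ref{thm:main}, the main result, shows that either curve identifies a non-constant input within the light-tailed class. It also gives the exact growth rate of the coefficients of the difference of two curves;
\item Theorem~\ref{thm:id} shows that the MMSE curve identifies gamma and other infinitely divisible inputs; and
\item Theorem~\ref{thm:surface} shows that the MMSE, as a function of both $a$ and $\lambda$, determines all moments of the input.
\end{itemize}
\item Section~\ref{sec:zero} treats zero dark current:
\begin{itemize}
\item Theorem~\ref{thm:mi0} shows that the mutual information curve identifies bounded inputs. With Theorem~\ref{thm:main}, this settles the mutual information question among bounded inputs for every $\lambda\ge0$; and
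\item Theorem~\ref{thm:finite} shows that the MMSE curve identifies finitely supported inputs.
\end{itemize}
\end{enumerate}

\section{Properties of the Poisson Transformation for Small Scaling Factors}\label{sec:prop}

In this section $\lambda>0$ is fixed.

\subsection{Series Representations}
Let $w_y=\eu^{-\lambda}\lambda^y/y!$ and
\begin{equation}
p_y(a)=\E\Big[\Big(1+\frac{aX}{\lambda}\Big)^y\eu^{-aX}\Big],\qquad
q_y(a)=\E\Big[X\Big(1+\frac{aX}{\lambda}\Big)^y\eu^{-aX}\Big].
\end{equation}
Then $P_Y(y)=w_yp_y(a)$ and $\E[X|Y=y]=q_y(a)/p_y(a)$, so that
\begin{align}
\mmse_X(a,\lambda)&=\E[X^2]-\sum_{y\ge0}w_y\frac{q_y(a)^2}{p_y(a)},\label{eq:mmse}\\
I_X(a,\lambda)&=\E\Big[(aX+\lambda)\log\Big(1+\frac{aX}\lambda\Big)-aX\Big]-\sum_{y\ge0}w_y\,p_y(a)\log p_y(a).\label{eq:mi}
\end{align}
To treat the two curves together, let $g_y$ stand for $q_y^2/p_y$ (the \emph{MMSE case}) or for $p_y\log p_y$ (the \emph{information case}). Put $g_{y,n}=[a^n]g_y$.

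\begin{lemma}\label{lem:series}
Let $X$ have an exponential moment. There are $r,C>0$ such that, for every $y$, the functions $g_y$ and $q_y/p_y$ are holomorphic and bounded by $C$ on $|a|\le r/(y+1)$. Moreover,
\begin{equation}\label{eq:series}
\sum_yw_yg_y(a)\sim\sum_n\Big(\sum_yw_yg_{y,n}\Big)a^n .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For complex $a$ we have $|(1+ax/\lambda)^y\eu^{-ax}-1|\le\eu^{|a|x(y/\lambda+1)}-1$. If $r$ is small, then $|p_y-1|\le1/2$ and $q_y$ is uniformly bounded on $|a|\le r/(y+1)$. This proves the first claim and gives $|g_{y,n}|\le C((y+1)/r)^n$.

Now let $0<a\le1$. When $y+1\le r/(2a)$, the remainder of $g_y$ after $N$ terms is at most $2C(a(y+1)/r)^N$, which is summable against $w_y$. The other values of $y$ contribute $O(a^N)$ to the truncated right side of \eqref{eq:series}, since $w_y$ decays faster than every power. They also contribute $O(a^N)$ to the left side. Indeed, $w_yg_y\le\E[X^21_{\{Y=y\}}]$ in the MMSE case, and $w_y|g_y|\le w_y+P_Y(y)\log(1/w_y)$ in the information case. Here $\log(1/w_y)=O((y+1)^2)$, and every moment of $Y$ is bounded uniformly in $a\le1$.
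\end{IEEEproof}

By Taylor's formula, the expectation in \eqref{eq:mi} has the expansion
\begin{equation}\label{eq:linear}
\sum_{n\ge2}\frac{(-1)^n\,\E[X^n]}{n(n-1)\lambda^{n-1}}\,a^n .
\end{equation}
Both curves therefore have asymptotic power series at $a=0$, whose coefficients are polynomials in the moments of $X$. If two curves agree along a sequence $a_i\downarrow0$, then all their coefficients agree.

\subsection{Connections to the Moment Generating Function}

The next lemma is a special case of Ostrovskii's extension of the Marcinkiewicz theorem \cite{LO}. Non-negativity of $X$ allows a short proof.

\begin{lemma}\label{lem:zero}
If $X$ is light-tailed, then $M$ is entire. If $X$ is also non-constant, then $M$ has a complex zero.
\end{lemma}
\begin{IEEEproof}
For every $\delta>0$ there is $C$ such that $M(t)\le1+C\sum_{n\ge1}(\eu\delta t/\log(n+2))^n$ for all $t>0$. The terms with $\log(n+2)\ge2\eu\delta t$ add up to at most one, and the other terms have $n\le\eu^{2\eu\delta t}$. Hence $M$ is entire and $\log M(t)\le\eu^{o(t)}$.

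Suppose that $M=\eu^K$ with $K$ entire. Since $\mathrm{Re}\,K(z)\le\log M(|z|)$, the Borel--Carath\'eodory inequality shows that $K$ has zero exponential type. Since $X\ge0$, we have $\mathrm{Re}\,K\le0$ on the left half-plane, and Carath\'eodory's inequality for a half-plane gives $|K(-1+it)|=O(1+t^2)$. An entire function of zero exponential type with polynomial growth along a line is a polynomial \cite{Boas}. A polynomial whose real part is non-positive on a half-plane has degree at most one. Thus $X$ is constant.
\end{IEEEproof}

For a finite signed measure $\nu$ on $[0,\infty)$ and $y\ge1$, define
\begin{equation}
M_\nu(z)=\int\eu^{zx}\dd\nu(x),\qquad
F_y^\nu(z)=\int\Big(1+\frac{zx}{y}\Big)^y\eu^{-\lambda zx/y}\dd\nu(x),\qquad G_y^\nu=F_y^{x\nu},
\end{equation}
where $x\nu$ has density $x$ with respect to $\nu$. For $\nu=P_X$ we have $F_y^\nu(z)=p_y(\lambda z/y)$ and $G_y^\nu(z)=q_y(\lambda z/y)$. If $\int\eu^{cx}\dd|\nu|<\infty$, then $F_y^\nu\to M_\nu$ and $G_y^\nu\to M_\nu'$ locally uniformly in $|z|<c$, by dominated convergence. The following lemma describes this convergence near a zero. The same Hermite pattern is familiar from the splitting of a multiple zero under the heat flow; see, e.g., \cite{Polymath}.

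\begin{lemma}\label{lem:hermite}
Let $\int\eu^{cx}\dd|\nu|<\infty$ and $0<|\zeta|<c$. Suppose that $M_\nu(z)=\gamma(z/\zeta-1)^j+O(|z-\zeta|^{j+1})$ with $\gamma\ne0$ and $j\ge1$. Put $\eps=y^{-1/2}$ and $z=\zeta(1+\eps h)$. There is a polynomial $P$ such that, as $y\to\infty$ and locally uniformly in $h\in\mathbb C$,
\begin{align}
F_y^\nu(z)&=\eps^j\big(\gamma\He_j(h)+\eps P(h)+O(\eps^2)\big),\label{eq:H1}\\
\zeta\,(F_y^\nu)'(z)&=\eps^{j-1}\big(\gamma\He_j'(h)+O(\eps)\big),\qquad (F_y^\nu)''(z)=O(\eps^{j-2}),\label{eq:H2}\\
\zeta\,G_y^\nu(z)&=\eps^{j-1}\big(\gamma\He_j'(h)+O(\eps)\big).\label{eq:H3}
\end{align}
For large $y$, the function $F_y^\nu$ has exactly $j$ zeros in a small fixed neighborhood of $\zeta$. They are simple and have the form
\begin{equation}\label{eq:split}
\zeta\big(1+\eps h+\eps^2\eta+O(\eps^3)\big),
\end{equation}
where $h$ runs over the zeros of $\He_j$ and $\eta=-P(h)/(\gamma\He_j'(h))$.
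\end{lemma}
\begin{IEEEproof}
With $t=\eps x$, the integrand of $F_y^\nu(z)$ equals $\eu^{\zeta x}\Phi(\eps,t)$, where
\[
\Phi(\eps,t)=\exp\Big(\zeta ht-\lambda\eps zt+\frac{\log(1+\eps zt)-\eps zt}{\eps^2}\Big).
\]
This function is holomorphic near $\eps=t=0$, its Taylor coefficients are polynomials in $h$, and
\[
\Phi(0,t)=\eu^{\zeta ht-\zeta^2t^2/2}=\sum_l\He_l(h)\frac{(\zeta t)^l}{l!}.
\]
Fix a small $\delta>0$. For $x\le\delta/\eps$, replace $\Phi$ by its Taylor polynomial of total degree $j+1$. The error is $O(\eps^{j+2}(1+x)^{j+2})$. For $x>\delta/\eps$, both the integrand and its approximation are $O(\eu^{c'x})$ with some $c'<c$, so this range contributes an amount that is exponentially small in $1/\eps$. Since $\int t^l\eu^{\zeta x}\dd\nu=\eps^lM_\nu^{(l)}(\zeta)$ vanishes for $l<j$, we obtain \eqref{eq:H1}.

The argument also works for $j=0$. Applying it to $x\nu$, for which $M_{x\nu}=M_\nu'$, gives \eqref{eq:H3}. Cauchy's estimates in $h$ give \eqref{eq:H2}. Finally, \eqref{eq:H1} and Rouch\'e's theorem produce $j$ simple zeros of the form \eqref{eq:split}. By Hurwitz's theorem there are no others near $\zeta$.
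\end{IEEEproof}

\section{Uniqueness in the Presence of Dark Current}\label{sec:dark}

\subsection{Light-Tailed Inputs}

\begin{theorem}\label{thm:main}
Fix $\lambda>0$. Let $X$ and $\tX$ be light-tailed and not both constant. Let $\Delta(a)$ be either $\mmse_X(a,\lambda)-\mmse_{\tX}(a,\lambda)$ or $I_X(a,\lambda)-I_{\tX}(a,\lambda)$. Then
\begin{equation}\label{eq:unique}
\Delta(a_i)=0\ \text{ along some sequence }a_i\downarrow0\quad\Longleftrightarrow\quad P_X=P_{\tX}.
\end{equation}
More precisely, if $P_X\ne P_{\tX}$ and $\Delta(a)\sim\sum_nd_na^n$, then
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac{\log n}{n}\,|d_n|^{1/n}=\frac1{\eu\lambda\rho},
\end{equation}
where $\rho\in(0,\infty)$ is the smallest modulus of a complex zero of $M\widetilde M$.
\end{theorem}

The right side of \eqref{eq:rate} does not become small when the two inputs are close. However many moments they share, the difference of their curves has a divergent Taylor series. The theorem rests on the following result.

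\begin{proposition}\label{prop:growth}
Fix $\lambda>0$. Suppose that $P_X\ne P_{\tX}$, that $M(c)$ and $\widetilde M(c)$ are finite, and that $M\widetilde M$ has a zero in $|z|<c$. Let $\rho$ be the smallest modulus of such a zero, and let $D_n=\sum_yw_y(g_{y,n}-\widetilde g_{y,n})$. In both the MMSE case and the information case,
\begin{equation}
\limsup_{n\to\infty}\frac{\log n}{n}\,|D_n|^{1/n}=\frac1{\eu\lambda\rho}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:growth}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $P_X\ne P_{\tX}$. By Lemma~\ref{lem:zero}, the function $M\widetilde M$ is entire and has a zero, so Proposition~\ref{prop:growth} applies. For the MMSE, \eqref{eq:mmse} and Lemma~\ref{lem:series} give $d_n=-D_n$ for $n\ge1$. For the mutual information, $d_n+D_n$ is the difference of the coefficients in \eqref{eq:linear}. Its $n$-th root is $o(n/\log n)$ because the inputs are light-tailed. In both cases \eqref{eq:rate} follows. In particular some $d_n$ is non-zero, so $\Delta(a)\ne0$ for all small $a>0$. This proves \eqref{eq:unique}, whose other direction is trivial.
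\end{IEEEproof}

\begin{remark}
The idea behind Proposition~\ref{prop:growth} is as follows. A zero $\zeta$ of $M$ makes the $y$-th term of \eqref{eq:mmse} or \eqref{eq:mi} singular near $a=\lambda\zeta/y$. The $n$-th coefficient is governed by the outputs with $n/y\approx\log(y/\lambda)$. It records both the position and the strength of their singularities, and the unbounded ratio $n/y$ keeps these two effects apart. For both to be the same for $X$ and $\tX$, a Hermite polynomial would need a double zero.
\end{remark}

\begin{remark}
Unlike in the Gaussian channel, no ambiguity of shift or reflection remains. Also, the MMSE part of Theorem~\ref{thm:main} holds for every pair of inputs that satisfies the hypothesis of Proposition~\ref{prop:growth}, whether light-tailed or not.
\end{remark}

For constellations of a given size, finitely many coefficients suffice.

\begin{corollary}
For every $\lambda>0$ and $K\ge2$ there is an $N$ with the following property. Two non-constant inputs with at most $K$ mass points have the same distribution whenever $d_0=\cdots=d_N=0$.
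\end{corollary}
\begin{IEEEproof}
Each $d_n$ is a polynomial in the $4K$ locations and probabilities. By Hilbert's basis theorem, the ideal generated by all the $d_n$ is generated by $d_0,\ldots,d_N$ for some $N$. Now apply \eqref{eq:rate}.
\end{IEEEproof}

\subsection{Gamma and Other Infinitely Divisible Inputs}

The gamma distribution, which plays the role of the Gaussian for this channel \cite{DP}, is not light-tailed, and its moment generating function has no zeros. Such inputs can be handled by a recursion on cumulants in the style of \cite{Ledoux,MPS}. For $n\ge2$ put
\begin{equation}
\beta_n=\sum_{i=1}^{n-1}\binom ni\kappa_{i+1}\kappa_{n+1-i}.
\end{equation}

\begin{theorem}\label{thm:id}
Fix $\lambda>0$, and let $X$ and $\tX$ have exponential moments. Suppose that $X$ is non-constant and infinitely divisible or, more generally, that its cumulants satisfy $\beta_n\ne0$ for all $n\ge2$. If $\mmse_X(a_i,\lambda)=\mmse_{\tX}(a_i,\lambda)$ along a sequence $a_i\downarrow0$, then $P_X=P_{\tX}$.
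\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:id}.
\end{IEEEproof}

\begin{remark}
This recursion cannot replace Theorem~\ref{thm:main}. For example, $\beta_n=0$ for every odd $n$ when $X$ is symmetric about its mean.
\end{remark}

\subsection{Varying the Dark Current}

In the Gaussian channel, the scaling factor and the noise variance act only through the signal-to-noise ratio. In the Poisson channel, $a$ and $\lambda$ act differently, and using both removes all conditions on zeros and cumulants.

\begin{theorem}\label{thm:surface}
Let $X$ and $\tX$ have finite moments of all orders, with $X$ non-constant. If $\mmse_X(a,\lambda)=\mmse_{\tX}(a,\lambda)$ for all sufficiently small $a,\lambda>0$, then $X$ and $\tX$ have the same moments. In particular, $P_X=P_{\tX}$ if $X$ is determined by its moments.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:surface}.
\end{IEEEproof}

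\section{Uniqueness Without Dark Current}\label{sec:zero}

For $\lambda=0$ put $m_y(a)=\E[X^y\eu^{-aX}]$. Then $m_y'=-m_{y+1}$, and $P_Y(y)$ equals $P_y(a)=a^ym_y(a)/y!$. The two curves are
\begin{align}
\mmse_X(a,0)&=\E[X^2]-\sum_{y\ge0}\frac{a^y}{y!}\,\frac{m_{y+1}(a)^2}{m_y(a)},\label{eq:mmse0}\\
I_X(a,0)&=a\,\E[X\log X-X]-\sum_{y\ge0}P_y(a)\log m_y(a).\label{eq:mi0}
\end{align}

Suppose that $X$ is bounded, with essential supremum $B>0$. The measure $x^y\dd P_X(x)/\E[X^y]$ converges weakly to a point mass at $B$, so $m_y(a)/m_y(0)\to\eu^{-aB}$ locally uniformly in $\mathbb C$. On any given disc, all but finitely many $m_y$ therefore have no zeros. The corresponding parts of both series converge uniformly there, because $|\log m_y(0)|=O(y)$. In particular, both curves are real analytic on $[0,\infty)$, and \eqref{eq:mmse0} is meromorphic in $\mathbb C$.

\begin{theorem}\label{thm:mi0}
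Let $X$ and $\tX$ be bounded and non-constant. If $I_X(a,0)=I_{\tX}(a,0)$ for infinitely many $a$ in a bounded interval, then $P_X=P_{\tX}$.
\end{theorem}
\begin{IEEEproof}
By analyticity, the two curves coincide. Fix $z\in\mathbb C$, and let $k_y$ and $\widetilde k_y$ be its multiplicities as a zero of $m_y$ and $\widetilde m_y$. Only finitely many of these numbers are non-zero. Continue the identity $I_X=I_{\tX}$ analytically along a loop that starts on the positive axis and winds once around $z$ and around no other zero. Then $\log m_y$ gains $2\pi ik_y$, and \eqref{eq:mi0} gives
\begin{equation}\label{eq:monodromy}
\sum_yk_yP_y(a)=\sum_y\widetilde k_y\widetilde P_y(a)\qquad\text{for all }a\in\mathbb C.
\end{equation}
At $a=0$ this reads $k_0=\widetilde k_0$. Thus $m_0$ and $\widetilde m_0$ have the same zeros, with multiplicities. They are entire of exponential type and equal to one at the origin. Hadamard's factorization theorem gives $\widetilde m_0(a)=\eu^{-ta}m_0(a)$ with $t$ real, so $\tX$ is distributed as $X+t$.

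Now let $z$ be a zero of $m_0$, which exists by Lemma~\ref{lem:zero}. Comparing coefficients of $a^n$ in \eqref{eq:monodromy} gives
\[
A(n)\,\E[X^n]=\widetilde A(n)\,\E[\tX^n],\qquad A(n)=\sum_y(-1)^yk_y\binom ny .
\]
The polynomials $A$ and $\widetilde A$ are non-zero, since $A(0)=\widetilde A(0)=k_0>0$. Taking $n$-th roots and letting $n\to\infty$ shows that $X$ and $\tX$ have the same essential supremum. Hence $t=0$.
\end{IEEEproof}

\begin{remark}
For $\lambda=0$, the derivative of $I_X$ in $a$ is the Bayes risk under the loss $u\log(u/v)-(u-v)$ \cite{GSV08,AW}. Since $I_X(0,0)=0$, Theorem~\ref{thm:mi0} also holds with this risk in place of the mutual information.
\end{remark}

For the squared error we obtain a narrower result.

\begin{theorem}\label{thm:finite}
Let $X$ and $\tX$ be finitely supported and non-constant. If $\mmse_X(a,0)=\mmse_{\tX}(a,0)$ for infinitely many $a$ in a bounded interval, then $P_X=P_{\tX}$.
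\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:finite}.
\end{IEEEproof}

\section{Conclusion and Outlook}

In Poisson noise, the error of the optimal estimator identifies the input within broad classes of distributions. With positive dark current, the behavior of a single curve near $a=0$ is enough for all non-constant light-tailed inputs. Table~\ref{tab:summary} collects the results.

\begin{table}[h]
\caption{Summary of Results. Constant Inputs Are Excluded Throughout.}\label{tab:summary}
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
Data & Dark current & Inputs identified & Among inputs that are & Theorem\\
\hline
MMSE or mutual information & fixed $\lambda>0$ & light-tailed & light-tailed & \ref{thm:main}\\
MMSE & fixed $\lambda>0$ & infinitely divisible & of finite exponential moment & \ref{thm:id}\\
MMSE & varying & moment-determinate & of finite moments & \ref{thm:surface}\\
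Mutual information & $\lambda=0$ & bounded & bounded & \ref{thm:mi0}\\
MMSE & $\lambda=0$ & finitely supported & finitely supported & \ref{thm:finite}\\
\hline
\end{tabular}
\end{table}

The following questions are not settled here.
\begin{itemize}
\item Does Theorem~\ref{thm:finite} hold for all bounded inputs? The obstacle is that a pole of \eqref{eq:mmse0} does not obviously reveal which output $y$ produced it.
\item Can a single curve identify inputs with heavy tails? The proof of Theorem~\ref{thm:main} uses only moments, so it cannot separate two distributions that share all of them.
\item How much of a vector input is determined by a single curve of the vector Poisson channel?
\end{itemize}

\appendices

\section{Proof of Proposition~\ref{prop:growth}}\label{app:growth}

We use singularity analysis \cite{FS} for each output value, and then the saddle point familiar from the asymptotics of Bell numbers \cite{deBruijn}. The main work, in Steps 3 and 4, is to exclude cancellation. Throughout, $\eps=y^{-1/2}$. We write $F,G$ for $F_y^{P_X},G_y^{P_X}$, and $\widetilde F,\widetilde G$ for the same functions of $\tX$. Let $\sigma=P_X-P_{\tX}$, so that $F^\sigma=F-\widetilde F$ and $G^\sigma=G-\widetilde G$. The positive constants $C$ and $c_0$ do not depend on $n$ or $y$, and may change from line to line.

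\subsection*{Step 1: A Single Output Value}
Let $\Gamma_y(z)=g_y(\lambda z/y)$, which equals $G^2/F$ or $F\log F$. Then $g_{y,n}=(y/\lambda)^n[z^n]\Gamma_y$. Choose $\rho'\in(\rho,c)$ such that all zeros of $M\widetilde M$ in $|z|\le\rho'$ lie on $|z|=\rho$. For $y\ge y_0$, the functions $F$ and $\widetilde F$ are uniformly bounded away from zero and infinity on $|z|=\rho'$, and their zeros inside this circle are those given by \eqref{eq:split}. Moving Cauchy's integral out to this circle yields
\begin{equation}\label{eq:darboux}
[z^n]\Gamma_y=\sum_{F(z)=0,\ |z|<\rho'}S(z)+O(\rho'^{-n}),
\end{equation}
where, in the MMSE case and the information case respectively,
\begin{equation}\label{eq:S}
S(z)=-z^{-n-1}\frac{G(z)^2}{F'(z)},\qquad
S(z)=-\int_z^{\rho'z/|z|}F(v)\,v^{-n-1}\dd v .
\end{equation}
For the second formula, write $\log F(v)$ as $\sum_z\log(1-v/z)$ plus a uniformly bounded holomorphic function, and cut each logarithm radially outward from $z$. By \eqref{eq:H2} and \eqref{eq:H3}, $G^2/F'$ is bounded at the zeros of $F$. Hence $|S(z)|\le C|z|^{-n}$ in both cases, and
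\begin{equation}\label{eq:crude}
|[z^n]\Gamma_y|\le C\rho^{-n}\eu^{Cn/\sqrt y}\qquad(y\ge y_0).
\end{equation}
The same statements hold for $\tX$.

Let $k$ be the largest multiplicity of a zero of $M$ or of $\widetilde M$ on $|z|=\rho$. Let $\mathcal Z$ be the set of points on this circle at which $M$ or $\widetilde M$ has multiplicity $k$. From now on, $h\le0$ denotes the smallest zero of $\He_k$. Call a zero of $F$ or $\widetilde F$ \emph{leading} if it has the form \eqref{eq:split} with $\zeta\in\mathcal Z$, $j=k$ and this $h$. By interlacing, every other zero of $\He_1,\ldots,\He_k$ is strictly larger than $h$. So every non-leading zero satisfies
\begin{equation}\label{eq:nonleading}
|z|\ge\rho(1+\eps h)(1+c_0\eps).
\end{equation}
For $\zeta\in\mathcal Z$, let $S_\zeta$ and $\widetilde S_\zeta$ be the terms \eqref{eq:S} of the leading zeros near $\zeta$, with the value $0$ if there is no such zero. Define
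\begin{equation}
f_\zeta(n,y)=\zeta^n(1+\eps h)^n\big(S_\zeta-\widetilde S_\zeta\big).
\end{equation}

\subsection*{Step 2: The Outputs That Matter}
Let $y_n$ solve $y\log(y/\lambda)=n$, so that $y_n=(1+o(1))n/\log n$. Extend $\varphi(y)=\log(w_yy^n)$ to real $y$ by means of the gamma function. Then $\varphi'(y_n)=O(1/y_n)$ and $\varphi''(y)\le-n/y^2$. Therefore, for $t>0$,
\begin{equation}\label{eq:concave}
\varphi(ty_n)\le\varphi(y_n)-n(t-1-\log t)+O(|t-1|).
\end{equation}
Stirling's formula gives
\begin{equation}\label{eq:stirling}
\eu^{\varphi(y_n)/n}=(1+o(1))\,\frac{n}{\eu\log n}.
\end{equation}

Define the window $\mathcal W_n=\{y\in\mathbb N:|y-y_n|\le y_n^{4/5}\}$. If $y=ty_n\ge y_0$ lies outside it, then $t-1-\log t\ge c_0y_n^{-2/5}$. Moreover, $y^{-1/2}=o(t-1-\log t)$ uniformly in such $y$. This is immediate for $t\ge1/2$. For $t<1/2$, consider $y\ge\sqrt{y_n}$ and $y<\sqrt{y_n}$ separately. By \eqref{eq:crude} and \eqref{eq:concave}, these outputs contribute at most $\exp(\varphi(y_n)-c_0ny_n^{-2/5})$ to $(\lambda\rho)^nD_n$. By Lemma~\ref{lem:series}, the outputs $y<y_0$ contribute at most $C^n$.

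Inside the window, $n\eps$ is of order $\sqrt{y_n}\log y_n$. By \eqref{eq:nonleading}, the non-leading zeros and the error term in \eqref{eq:darboux} contribute at most $C(\rho(1+\eps h))^{-n}\eu^{-c_0n\eps}$. Put
\[
W_n(y)=w_yy^n(1+\eps h)^{-n},\qquad \Omega_n=\sum_{y\in\mathcal W_n}W_n(y).
\]
Since $h\le0$, we have $c_0\eu^{\varphi(y_n)}\le\Omega_n\le\eu^{\varphi(y_n)+o(n)}$. Altogether, for every $A>0$,
\begin{equation}\label{eq:local}
\frac{(\lambda\rho)^nD_n}{\Omega_n}=\sum_{\zeta\in\mathcal Z}\Big(\frac\rho\zeta\Big)^n\sum_{y\in\mathcal W_n}\frac{W_n(y)}{\Omega_n}\,f_\zeta(n,y)+O(n^{-A}).
\end{equation}

\subsection*{Step 3: No Cancellation at a Single Zero}
All estimates in this step are as $n\to\infty$, uniformly in $y\in\mathcal W_n$. Put $L=n\eps^2$ and $L_n=n/y_n=\log(y_n/\lambda)$, so that $L=L_n+o(1)$. Fix $\zeta\in\mathcal Z$. Let $N=-\zeta^{-2}$ in the MMSE case and $N=-n^{-2}$ in the information case. Note that $|N|$ does not depend on $\zeta$. By a \emph{trigonometric sum} we mean a finite linear combination of functions $L\mapsto\eu^{i\tau L}$ with $\tau$ real. We claim that
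\begin{equation}\label{eq:claim}
f_\zeta(n,y)=|N|\,\eps^pL^q\eu^{-\theta L}\big(u(L)+o(1)\big)
\end{equation}
for some real $p$ and $\theta$, some $q\in\{0,1\}$, and some trigonometric sum $u\not\equiv0$.

We need one estimate for the information case. Suppose that $M_\nu$ vanishes to order $j\ge1$ at $\zeta$, and let $z=\zeta+O(\eps)$. Substitute $v=z\eu^s$. For $0\le s\le\eps$, the second derivative of $s\mapsto F^\nu(z\eu^s)$ is $O(\eps^{j-2})$ by \eqref{eq:H2}. The range $s>\eps$ contributes $O(|z|^{-n}\eu^{-n\eps})$. Since $n\eps\to\infty$,
\begin{equation}\label{eq:laplace}
\int_z^{\rho'z/|z|}F^\nu(v)\,v^{-n-1}\dd v=\frac{z^{-n}}{n^2}\Big(nF^\nu(z)+\zeta(F^\nu)'(z)+o(\eps^{j-1})\Big).
\end{equation}

Suppose that $M$ has multiplicity $k$ at $\zeta$, with leading coefficient $\gamma$ as in Lemma~\ref{lem:hermite}. Let $z$ be its leading zero and $\eta$ the corresponding coefficient in \eqref{eq:split}. Since $n\eps^3\to0$,
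\begin{equation}\label{eq:power}
z^{-n}=\zeta^{-n}(1+\eps h)^{-n}\eu^{-\eta L}(1+o(1)).
\end{equation}
By \eqref{eq:H2}, \eqref{eq:H3} and \eqref{eq:laplace}, in both cases
\begin{equation}\label{eq:single}
S_\zeta=Nz^{-n}\,\gamma\He_k'(h)\,\eps^{k-1}(1+o(1)),
\end{equation}
and $\He_k'(h)\ne0$. Define $\widetilde\gamma$, $\widetilde\eta$ and $\widetilde z$ in the same way if $\widetilde M$ has multiplicity $k$ at $\zeta$.

\emph{Case A: only one leading zero exists, or both exist and $(\gamma,\eta)\ne(\widetilde\gamma,\widetilde\eta)$.} By \eqref{eq:power} and \eqref{eq:single},
\[
f_\zeta=N\He_k'(h)\,\eps^{k-1}\Big(\gamma\eu^{-\eta L}(1+o(1))-\widetilde\gamma\eu^{-\widetilde\eta L}(1+o(1))\Big),
\]
where one of the two terms may be absent. Let $\theta$ be the smallest real part among the exponents $\eta,\widetilde\eta$ that are present. The terms that attain it give a non-zero trigonometric sum, and \eqref{eq:claim} follows.

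\emph{Case B: both leading zeros exist and $(\gamma,\eta)=(\widetilde\gamma,\widetilde\eta)$.} Now $\delta=z-\widetilde z=O(\eps^3)$, so $n\delta\to0$. Since $\sigma\ne0$, the function $M_\sigma$ is not identically zero. It vanishes at $\zeta$ to a finite order $j>k$, with leading coefficient $\gamma_\sigma\ne0$. On the segment from $\widetilde z$ to $z$, each of $F'$, $\widetilde F'$, $G$ and $\widetilde G$ equals $\zeta^{-1}\gamma\He_k'(h)\eps^{k-1}(1+o(1))$. Since $\widetilde F(\widetilde z)=F(z)=0$,
\begin{equation}\label{eq:shift}
F^\sigma(\widetilde z)=F(\widetilde z)=-\delta\,F'(z)(1+o(1)).
\end{equation}
We show that in both cases
\begin{equation}\label{eq:linearized}
S_\zeta-\widetilde S_\zeta=N\widetilde z^{\,-n}\Big(nF^\sigma(\widetilde z)(1+o(1))+\zeta(F^\sigma)'(\widetilde z)+o(\eps^{j-1})\Big).
\end{equation}

In the MMSE case, put $R=G^2/F'$ and $\widetilde R=\widetilde G^2/\widetilde F'$. Then
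\[
-\widetilde z^{\,n+1}\big(S_\zeta-\widetilde S_\zeta\big)=R(z)\big((z/\widetilde z)^{-n-1}-1\big)+\big(R(z)-R(\widetilde z)\big)+(R-\widetilde R)(\widetilde z).
\]
By \eqref{eq:shift}, the first term on the right is $\zeta^{-1}nF^\sigma(\widetilde z)(1+o(1))$. On a disc of radius $c_0\eps$ about $z$ we have $R=O(\eps^{k-1})$. Cauchy's estimate and \eqref{eq:shift} then bound the second term by $C|\delta|\eps^{k-2}\le C|F^\sigma(\widetilde z)|/\eps$, which is absorbed into the first because $n\eps\to\infty$. The third term equals
\[
G^\sigma\,\frac{G+\widetilde G}{F'}-(F^\sigma)'\,\frac{\widetilde G^2}{F'\widetilde F'}
=2G^\sigma(1+o(1))-(F^\sigma)'(1+o(1))=(F^\sigma)'+o(\eps^{j-1}),
\]
where all functions are evaluated at $\widetilde z$ and the last step applies \eqref{eq:H2} and \eqref{eq:H3} to $\sigma$. This gives \eqref{eq:linearized}.

In the information case, moving an endpoint along $|v|=\rho'$ costs $O(\rho'^{-n})$. Hence
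\[
S_\zeta-\widetilde S_\zeta=-\int_z^{\widetilde z}F(v)v^{-n-1}\dd v-\int_{\widetilde z}^{\rho'\widetilde z/|\widetilde z|}F^\sigma(v)v^{-n-1}\dd v+O(\rho'^{-n}).
\]
By \eqref{eq:shift}, the first integral is $O(|\widetilde z|^{-n}|\delta||F^\sigma(\widetilde z)|)$. This is absorbed into the first term of \eqref{eq:linearized} because $n\delta\to0$. Applying \eqref{eq:laplace} to the second integral gives \eqref{eq:linearized} again.

It remains to evaluate the bracket in \eqref{eq:linearized}. By Lemma~\ref{lem:hermite} and \eqref{eq:split}, there is a constant $\beta$ such that
\[
nF^\sigma(\widetilde z)=L\eps^{j-2}\big(\gamma_\sigma\He_j(h)+\beta\eps+O(\eps^2)\big),\qquad
\zeta(F^\sigma)'(\widetilde z)=\eps^{j-1}\big(\gamma_\sigma\He_j'(h)+o(1)\big).
\]
Since $L\to\infty$ and $L\eps\to0$, the bracket equals $1+o(1)$ times
\[
\begin{cases}
\gamma_\sigma\He_j(h)\,L\eps^{j-2}&\text{if }\He_j(h)\ne0,\\
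\beta\,L\eps^{j-1}&\text{if }\He_j(h)=0\text{ and }\beta\ne0,\\
\gamma_\sigma\He_j'(h)\,\eps^{j-1}&\text{if }\He_j(h)=0\text{ and }\beta=0.
\end{cases}
\]
The last coefficient is non-zero because the zeros of $\He_j$ are simple. Together with \eqref{eq:power}, this proves \eqref{eq:claim} in Case B.

\subsection*{Step 4: No Cancellation Between Different Zeros}
On the window, $\eps=y_n^{-1/2}(1+o(1))$ and $L=L_n+o(1)$, while $\eu^{-L_n}=\lambda/y_n$. So \eqref{eq:claim} becomes
\[
f_\zeta(n,y)=|N|\,y_n^{-\alpha_\zeta}L_n^{q_\zeta}\big(u_\zeta(L_n)+o(1)\big),
\]
with $\alpha_\zeta$ real and $u_\zeta$ a non-zero trigonometric sum. Let $s_n$ be the asymptotically largest of the sequences $y_n^{-\alpha_\zeta}L_n^{q_\zeta}$, and let $\mathcal Z_*$ be the set of $\zeta$ that attain it. Since $|N|s_n$ lies between two fixed powers of $n$, \eqref{eq:local} gives
\begin{equation}\label{eq:final}
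\frac{(\lambda\rho)^nD_n}{\Omega_n|N|s_n}=V_n+o(1),\qquad V_n=\sum_{\zeta\in\mathcal Z_*}\Big(\frac\rho\zeta\Big)^nu_\zeta(L_n).
\end{equation}

The sequence $V_n$ is bounded. Suppose that it tends to zero. Since $L_{n+1}-L_n\to0$, for each fixed $l\ge0$ we then have
\[
\sum_{\zeta\in\mathcal Z_*}\Big(\frac\rho\zeta\Big)^l\cdot\Big(\frac\rho\zeta\Big)^nu_\zeta(L_n)\to0 .
\]
The numbers $\rho/\zeta$ are distinct and have modulus one. Inverting the Vandermonde matrix for $l=0,\ldots,|\mathcal Z_*|-1$ gives $u_\zeta(L_n)\to0$ for each $\zeta\in\mathcal Z_*$. As $L_n\to\infty$ with gaps tending to zero, uniform continuity gives $u_\zeta(L)\to0$ as $L\to\infty$. This is impossible, because a non-zero trigonometric sum has a positive mean square.

Hence $0<\limsup_n|V_n|<\infty$. Taking $n$-th roots in \eqref{eq:final}, and using \eqref{eq:stirling} and the bounds on $\Omega_n$, proves the proposition.\hfill\IEEEQED

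\section{Proof of Theorem~\ref{thm:id}}\label{app:id}

A non-constant, non-negative, infinitely divisible input has $\kappa_j=\int x^j\dd\Pi(x)>0$ for $j\ge2$, where $\Pi$ is its L\'evy measure. Hence $\beta_n>0$ for all $n\ge2$. It is therefore enough to treat the general hypothesis, which includes $\beta_2=2\kappa_2^2\ne0$.

Put $\widehat x_y=q_y/p_y$. The coefficient of $a^i$ in $p_y$, $q_y$ or $\widehat x_y$ is a polynomial in $y$ of degree at most $i$. In particular, the first-order Taylor polynomial of $\widehat x_y$ is affine in $y$. The estimates in the proof of Lemma~\ref{lem:series} show that $\widehat x_Y$ is within $O(a^2)$ of this affine function in $L^2$. So the MMSE is within $O(a^4)$ of the error of the best affine estimator:
\[
\mmse_X(a,\lambda)=\kappa_2-\frac{a^2\kappa_2^2}{\lambda+a\kappa_1+a^2\kappa_2}+O(a^4)
=\kappa_2-\frac{\kappa_2^2}{\lambda}a^2+\frac{\kappa_1\kappa_2^2}{\lambda^2}a^3+O(a^4).
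\]
Thus $X$ and $\tX$ have the same variance and the same mean.

Suppose that their laws differ. Since they have exponential moments, their moments differ. Put $\sigma_k=\E[X^k]-\E[\tX^k]$, and let $n+1\ge3$ be the first index with $\sigma_{n+1}\ne0$. By Lemma~\ref{lem:series} we may compute with formal power series in $a$.

Let $Y_0$ be Poisson with mean $\lambda$, and let $\mathsf D$ be the forward difference in $y$. For a polynomial $f$,
\[
\E[f(\mathcal P(\lambda+ax))]=\sum_k\frac{(ax)^k}{k!}\,\E[\mathsf D^kf(Y_0)].
\]
Write $\widehat x'_y=\widetilde q_y/\widetilde p_y$ for the conditional mean of $\tX$. We have the identity
\[
\frac{q_y^2}{p_y}-\frac{\widetilde q_y^{\,2}}{\widetilde p_y}=(\widehat x_y+\widehat x'_y)(q_y-\widetilde q_y)-\widehat x_y\widehat x'_y(p_y-\widetilde p_y).
\]
Since $\sigma_2=0$, the difference of the two MMSEs is therefore
\[
\Delta(a)=\sum_k\frac{a^k}{k!}\Big(\sigma_k\,\E[\mathsf D^k(\widehat x\widehat x')(Y_0)]-\sigma_{k+1}\,\E[\mathsf D^k(\widehat x+\widehat x')(Y_0)]\Big).
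\]
By the degree bound above, both expectations are $O(a^k)$. Hence
\begin{equation}\label{eq:firstdiff}
\Delta(a)=-\frac{a^n\sigma_{n+1}}{n!}\,\E[\mathsf D^n(\widehat x+\widehat x')(Y_0)]+O(a^{2n+2}).
\end{equation}

Put $b=a/\lambda$ and $T=y\log(1+bX)-\lambda bX=b(y-\lambda)X-\tfrac12b^2yX^2+O(b^3)$. Then
\[
\widehat x_y=\frac{\E[X\eu^T]}{\E[\eu^T]}=\sum_{k\ge0}\frac{1}{k!}\,\mathrm{cum}(X,\underbrace{T,\ldots,T}_{k}),
\]
where $\mathrm{cum}$ denotes the joint cumulant. The operator $\mathsf D^n$ annihilates the terms with $k<n$, and the terms with $k>n+1$ are $O(b^{n+2})$. The joint cumulant of $X^2$ with $n$ copies of $X$ is
\[
(M''/M)^{(n)}(0)=\kappa_{n+2}+2\kappa_1\kappa_{n+1}+\beta_n .
\]
Also, $\mathsf D^n(y-\lambda)^{n+1}=(n+1)!\,(y-\lambda+n/2)$. The terms $k=n$ and $k=n+1$ thus give
\[
\E[\mathsf D^n\widehat x(Y_0)]=b^n\kappa_{n+1}-\frac n2b^{n+1}\big(\kappa_{n+2}+2\kappa_1\kappa_{n+1}+\beta_n\big)+\frac n2b^{n+1}\kappa_{n+2}+O(b^{n+2}).
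\]
The numbers $\kappa_1$ and $\beta_n$ depend only on the first $n$ moments, so they are the same for both inputs. Substituting into \eqref{eq:firstdiff},
\[
\Delta(a)=-\frac{\sigma_{n+1}a^nb^n}{n!}\Big((\kappa_{n+1}+\widetilde\kappa_{n+1})(1-nb\kappa_1)-nb\beta_n\Big)+O(a^{2n+2}).
\]
The coefficients of $a^{2n}$ and $a^{2n+1}$ can both vanish only if $\beta_n=0$. This contradicts the hypothesis.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:surface}}\label{app:surface}

Fix $s>0$ and take $\lambda=sa$. The MMSE is then given by \eqref{eq:mmse0} for the input $V=X+s$. The terms with $y>n$ add up to at most
\[
\E[V^21_{\{Y>n\}}]\le\frac{a^{n+1}\,\E[V^{n+3}]}{(n+1)!},
\]
so the coefficients at $a=0$ can be computed term by term. The first two give
\[
\mmse_X(a,sa)=\kappa_2-\frac{\kappa_2^2}{\kappa_1+s}\,a+O(a^2).
\]
Thus $X$ and $\tX$ have the same variance and mean.

Suppose that their moments agree up to order $n\ge2$, and that $\sigma_{n+1}=\E[X^{n+1}]-\E[\tX^{n+1}]\ne0$. For $y\le n$ put $v_y(s)=\E[(X+s)^y]$. Let $v_{n+1}(s)$ be the average of $\E[(X+s)^{n+1}]$ and $\E[(\tX+s)^{n+1}]$, whose difference is $\sigma_{n+1}$. In the coefficient of $a^n$ in \eqref{eq:mmse0}, the moment of order $n+1$ enters only through the coefficient of $a^{n-y}$ in $m_{y+1}$, for $y\le n$. The difference between these coefficients for the two inputs is therefore
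\begin{equation}\label{eq:rational}
-\frac{2\sigma_{n+1}}{n!}\sum_{y=0}^n(-1)^{n-y}\binom ny\frac{v_{y+1}(s)}{v_y(s)}.
\end{equation}
By hypothesis, this rational function of $s$ vanishes for all $s>0$, and hence identically.

Now look at $s_0=-\E[X]$. Since $X$ is non-constant, $v_y(s_0)>0$ for even $y$, so the terms with even $y$ are regular at $s_0$. For odd $y$, the ratio $v_{y+1}/v_y$ is either regular at $s_0$ or has a simple pole there with residue $v_{y+1}(s_0)/(yv_{y-1}(s_0))>0$. The term $y=1$ does have a pole, and all odd $y$ carry the same sign in \eqref{eq:rational}. So \eqref{eq:rational} has a pole at $s_0$, which is a contradiction.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

Put $H_y=m_{y+1}^2/m_y-\widetilde m_{y+1}^2/\widetilde m_y$. By \eqref{eq:mmse0} and the identity theorem, the meromorphic function $\sum_ya^yH_y(a)/y!$ is constant.

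We first show that every $H_y$ is entire. Fix a vertical strip of finite width. For $y$ larger than some $y_0$, the term of the largest atom dominates $m_y$ throughout the strip, and likewise for $\widetilde m_y$, so $H_y$ has no poles there. Hence $\sum_{y\le y_0}a^yH_y(a)/y!$ is holomorphic in the strip.

By Dirichlet's approximation theorem, there are $\tau_l\to\infty$ with $\eu^{-i\tau_lx}\to1$ for every atom $x$ of $X$ or $\tX$. Replace $a$ by $a+i\tau_l$, divide by $(i\tau_l)^{y_0}$, and let $l\to\infty$. Consider any circle in the strip that avoids the zeros of $m_y\widetilde m_y$ for $y\le y_0$. On this circle, $H_{y_0}/y_0!$ is a uniform limit of functions that are holomorphic inside it. So $H_{y_0}$ has no poles in the strip. Removing this term and repeating the argument treats every $y\le y_0$. As the strip was arbitrary, every $H_y$ is entire.

Next we show that all zeros of $m_y$ are simple when $y$ is large. Write $m_y(a)=\sum_it_i$ with $t_i=\pi_ix_i^y\eu^{-ax_i}$, where the $x_i$ are the positive atoms of $X$ and the $\pi_i$ are their probabilities. By strict concavity of the logarithm, there is $c_0>0$ such that, for large $y$ and all $a$, at most two terms exceed $\eu^{-c_0y}\max_i|t_i|$ in modulus. A double zero would give $\sum_it_i=\sum_ix_it_i=0$. This would force the two largest terms to be $o(\max_i|t_i|)$ as well, which is impossible. The same holds for $\widetilde m_y$.

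At a simple zero $z$ of $m_y$, the function $m_{y+1}^2/m_y$ has a pole with residue $m_y'(z)$. Since $H_y$ is entire, for large $y$ the functions $m_y$ and $\widetilde m_y$ have the same zeros and the same derivatives at these zeros.

Suppose that one of the inputs, say $X$, has at least two positive atoms. Then $m_y$ has zeros, and Hadamard's theorem gives $\widetilde m_y(a)=C_y\eu^{-t_ya}m_y(a)$. So the positive atoms of $\tX$ are $x_i+t$, where $t=t_y$ is real and independent of $y$. Their probabilities satisfy $\widetilde\pi_i(x_i+t)^y=C_y\pi_ix_i^y$ for all large $y$. The ratio $(x_i+t)/x_i$ is then independent of $i$, which forces $t=0$. Equality of the derivatives at a zero gives $C_y=1$. The two laws therefore agree on $(0,\infty)$, and hence everywhere.

Otherwise, each input is supported on zero and one positive point. In that case $m_0(a)=1-\pi_1+\pi_1\eu^{-ax_1}$ has the simple zeros
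\[
\frac1{x_1}\Big(\log\frac{\pi_1}{1-\pi_1}+(2l+1)\pi i\Big),\qquad l\in\mathbb Z.
\]
These zeros determine $x_1$ and $\pi_1$. Since $H_0$ is entire, they are the same for $\tX$.\hfill\IEEEQED

\end{document}
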